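\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\El}{\mathbb{S}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\title{Higher circular $\ell$-units have infinite corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every prime $\ell\geq 29$, the higher circular $\ell$-units of Anderson and Ihara have infinite corank among the $\ell$-units of the field they generate. This is the field cut out by the outer Galois action on the pro-$\ell$ fundamental group of $\PP^1\setminus\{0,1,\infty\}$. More precisely, the rank of the group of higher circular units in a number field is bounded in terms of the wild ramification of that field, whatever its degree. The proof is local: using logarithmic derivatives modulo $\ell$, we show that the $\ell$-th root of a cross-ratio in the Anderson--Ihara construction is always more ramified than the cross-ratio itself. We also determine all higher circular units in the $\ell$-th cyclotomic field.
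\end{abstract}
\maketitle

\section{Introduction}

Higher circular $\ell$-units are the numbers obtained from $\{0,1,\infty\}$ by extracting $\ell$-th roots and forming cross-ratios, over and over again. They were introduced by Anderson and Ihara \cite{AI}, who proved that they generate the fixed field $\Omega$ of the kernel of the outer Galois action on the pro-$\ell$ fundamental group of $\PP^1\setminus\{0,1,\infty\}$. They form a subgroup $E$ of the group $U=\OO_\Omega[1/\ell]^\times$ of all $\ell$-units of $\Omega$.

Two questions come with this construction; see \cite{AI} and \cite[\S6]{Ih}. The first is whether $\Omega$ is the maximal pro-$\ell$ extension of $\QQ(\mu_{\ell^\infty})$ unramified outside $\ell$. For odd regular primes it is, by \cite{Sh} together with \cite{Br}. The second is how large $E$ is. In every cyclotomic field $\QQ(\mu_{\ell^n})$ the classical circular units already have finite index, so one might hope that $E=U$, or at least that $U/E$ is a torsion group. In this paper we show that this is far from being true.

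\begin{thm}\label{thm:1}
Let $\ell\geq 29$ be prime. Then $U/E$ has infinite rank. So does its subgroup $\OO_\Omega^\times/(E\cap\OO_\Omega^\times)$.
\end{thm}

The reason is that the supply of higher circular units in a number field is limited by its ramification. Let $\zeta$ be a primitive $\ell$-th root of unity, let $k=\QQ_\ell(\zeta)$, and fix an embedding $\overline{\QQ}\subset\overline{k}$. For a number field $F\ni\zeta$, let $u_F\geq0$ be the largest ramification break, in the upper numbering, of the Galois closure of $kF/k$. We put $u_F=0$ if this extension is tame.

\begin{thm}\label{thm:2}
Let $\ell\geq29$, and let $F\subset\Omega$ be a number field containing $\zeta$. Then
\[
\rank (E\cap F)<\ell^{(3^j-1)/2},\qquad\text{where}\quad j=\Big\lfloor \frac{u_F}{\ell-19}\Big\rfloor+1 .
\]
\end{thm}

The degree of $F$ does not appear in this bound. When the ramification is small we can describe $E\cap F$ exactly. Let $C$ be the group generated by $1-\zeta,\ldots,1-\zeta^{\ell-1}$.

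\begin{thm}\label{thm:3}
In the situation of theorem~\ref{thm:2}, suppose that $u_F<\ell-2$. Then
\[
E\cap F=\{x\in F^\times : x^{\ell^m}\in C\ \text{for some } m\geq0\}.
\]
In particular:
\begin{enumerate}[(1)]
\item The index of $E\cap\QQ(\zeta)$ in the $\ell$-units of $\QQ(\zeta)$ is the prime-to-$\ell$ part of the class number of $\QQ(\zeta+\zeta^{-1})$.
\item Let $F$ be generated over $\QQ(\zeta)$ by the $\ell$-th roots of all units of $\QQ(\zeta)$ congruent to $1$ modulo $(1-\zeta)^3$. Then $F\subset\Omega$ and $[F:\QQ(\zeta)]\geq\ell^{(\ell-5)/2}$, but $E\cap F$ has rank only $(\ell-1)/2$.
\end{enumerate}
\end{thm}

These results hold for regular and irregular primes alike, and do not assume Vandiver's conjecture. To our knowledge, it was not previously known for any prime whether $E=U$. Our proof does not cover the nine primes $\ell\leq23$.

The local tools are classical. Logarithmic derivatives of units go back to Kummer, and the use of differents and differentials to measure ramification in towers is due to Tate \cite{Ta} and Fontaine \cite{Fo}. The closest work on ramification concerns the iterated preimages of a point under a single polynomial \cite{AHM,Si}. In our situation each step combines up to three radicals, and their contributions to the ramification might cancel. The main new ingredient is lemma~\ref{lem:cancel}, which bounds this cancellation uniformly along the whole tower.

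\subsection{Overview}
The group $E$ is generated by the numbers $1-y$, where $y\neq1$ and $\lambda=y^\ell$ is either $1$ or a cross-ratio constructed earlier. Suppose that an automorphism fixes $F$ and $\lambda$ but moves $y$. Then the distribution relation
\begin{equation}\label{eq:distribution}
\prod_{m=0}^{\ell-1}(1-\zeta^m y)=1-\lambda
\end{equation}
shows that the norm of $1-y$ to $F$ is nothing new. We must therefore prove that $\lambda$ is rarely an $\ell$-th power in $F(\lambda)$. All the numbers involved are $\ell$-units, so we look for the obstruction at $\ell$.

For a finite extension $M$ of $k$, the ring $\OO_M/\ell$ is a truncated polynomial ring. Hence there is a logarithmic derivative $\partial\colon M^\times\to\OO_M/\ell$, and it kills $\ell$-th powers. We show by induction that $\partial\lambda$ has small valuation in every field $M\ni\lambda$ which is no more ramified than $k(\lambda)$. Forming a cross-ratio raises this valuation by a bounded amount, and taking an $\ell$-th root brings it back to at most $1$. So the losses do not accumulate.

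\subsection{Summary}
To each $x\in\overline{k}^\times$ we attach the largest break $u(x)$ of $k(x)/k$ and a defect $d(x)\geq0$. The two halves of the induction are
\[
d(y)=1\ \text{for the radicals }y
\quad\Longrightarrow\quad
d(\lambda)<19
\quad\Longrightarrow\quad
d(\lambda^{1/\ell})=1 ,
\]
and along the way the break grows by at least $\ell-19$.

In \S\ref{sec:circular} we recall the definition of $E$ and bound the valuations of its generators. In \S\ref{sec:local} we define the defect and follow it through the extraction of a root. The main technical result, theorem~\ref{thm:main}, is proved in \S\ref{sec:main}, and in \S\ref{sec:units} we deduce theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3}. Appendix~\ref{sec:appendix} contains the explicit calculation which starts the induction.

\subsection{Further directions and open questions}
\subsubsection{Small primes}
The constants in lemma~\ref{lem:cancel} are not optimal, and we expect theorem~\ref{thm:1} to hold for all odd $\ell$. The prime $2$ needs a different argument, because a cross-ratio of $1,-1,y,-y$ is a square in $\QQ(y)$.

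\subsubsection{Higher cyclotomic fields}
We do not know whether every element of $E\cap\QQ(\mu_{\ell^n})$, for $n\geq2$, has an $\ell$-power which is a classical circular $\ell$-unit. For given $\ell\geq 29$ and $n$, lemma~\ref{lem:norm} and corollary~\ref{cor:count} reduce this to the norms of finitely many numbers.

\section{Higher circular units}\label{sec:circular}

From now on $\ell\geq29$. We normalise the valuation $v$ on $\overline k$ by $v(1-\zeta)=1$, so that $v(\ell)=\ell-1$. We put $\kappa=3/\ell$, so that $\kappa<1/9$.

\subsection{Elementary sets}
For a finite set $S\subset\PP^1(\overline\QQ)$ containing $0,1,\infty$, let $S^{1/\ell}$ be its preimage under $z\mapsto z^\ell$. For distinct points $a,b,c$, let $T_{a,b,c}$ be the M\"obius transformation sending them to $0,1,\infty$. Let $\El_0$ consist of the single set $\{0,1,\infty\}$. Let $\El_{n}$ consist of $\El_{n-1}$ and all the sets
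\[
T_{a,b,c}(S^{1/\ell}),\qquad S\in\El_{n-1},\quad a,b,c\in S^{1/\ell}\ \text{distinct}.
\]

\begin{defn}[\cite{AI}]
Let $\Lambda_n$ be the union of the sets $S\setminus\{0,1,\infty\}$ for $S\in\El_n$, and let $\Lambda=\bigcup_n\Lambda_n$. The group $E$ of higher circular $\ell$-units is the subgroup of $\overline\QQ^\times$ generated by $\Lambda$, and $\Omega=\QQ(E)$.
\end{defn}

This is the only description of $\Omega$ that we use. Equivalently, $\Lambda_n$ is the set of cross-ratios
\[
[x_1,x_2,x_3,x_4]=\frac{(x_1-x_3)(x_2-x_4)}{(x_1-x_4)(x_2-x_3)}
\]
of four distinct points of a set in $\El_n$. For $n\geq1$ we define the \emph{radicals} of level $n$ by
\[
Y_n=\{y\neq1 : y^\ell\in\Lambda_{n-1}\cup\{1\}\},\qquad Y=\bigcup_nY_n .
\]
The set $\Lambda_n$ is finite, Galois stable, and stable under $\lambda\mapsto1-\lambda$ and $\lambda\mapsto1/\lambda$. It contains $Y_n$.

\begin{ex}
We have $\Lambda_0=\emptyset$ and $Y_1=\mu_\ell\setminus\{1\}$. The number $1-\zeta$ lies in $\Lambda_1$, and $1-(1-\zeta)^{1/\ell}$ lies in $\Lambda_2$.
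\end{ex}

\subsection{Presentations}
Every $\lambda\in\Lambda_n$ is a cross-ratio of four points of $S^{1/\ell}$ for some $S\in\El_{n-1}$. After rescaling these points we obtain
\[
\lambda=[x_1,x_2,x_3,x_4],
\]
where one of the $x_i$ is $1$, and $x_i/x_j\in Y_n$ whenever $i\ne j$ and $x_i,x_j\notin\{0,\infty\}$. We call this a \emph{presentation} of level $n$, and we call these quotients $x_i/x_j$ its \emph{ratios}.

Let $r\in\{2,3,4\}$ be the number of points $x_i\notin\{0,\infty\}$. If $r=3$ we may and shall assume that $x_4=\infty$. Indeed, neither double transpositions nor the inversion $x_i\mapsto1/x_i$ change $\lambda$ or the set of ratios. Then
\begin{equation}\label{eq:product}
\lambda=\frac{(1-x_3/x_1)(1-x_4/x_2)}{(1-x_4/x_1)(1-x_3/x_2)}\quad(r=4),
\qquad
\lambda=\frac{1-x_1/x_3}{1-x_2/x_3}\quad(r=3).
\end{equation}
If $r=2$, there is a ratio $y$ such that
\begin{equation}\label{eq:product2}
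\lambda=(1-y)^{\pm1}\qquad\text{or}\qquad \lambda=y=-\frac{1-y}{1-1/y}.
\end{equation}
We record four consequences.
\begin{enumerate}[I.]
\item\label{I} Every element of $\Lambda_n$ lies in the group generated by the numbers $1-y$ with $y\in Y_n$. This includes the sign in \eqref{eq:product2}, since $(1-\zeta)/(1-\zeta^{-1})=-\zeta$. Hence $E$ is generated by the numbers $1-y$ with $y\in Y$.
\item\label{II} By \eqref{eq:distribution} and induction, $E\subset U$.
\item\label{III} The group $E$ contains all $\ell$-power roots of its elements, because $Y\subset\Lambda$.
\item\label{IV} The extension $\Omega/\QQ(\zeta)$ is Galois and pro-$\ell$, because $\QQ(\Lambda_n)=\QQ(Y_n)$.
\end{enumerate}

\begin{lem}\label{lem:val}
For all $\lambda\in\Lambda$ we have $|v(\lambda)|\leq3$. For all $y\in Y$ we have
\begin{equation}\label{eq:val}
|v(y)|\leq\kappa\qquad\text{and}\qquad-\kappa\leq v(1-y)\leq1 .
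\end{equation}
\end{lem}

\begin{proof}
Suppose that the first claim holds on $\Lambda_{n-1}$, and let $y\in Y_n$. If $y^\ell=1$, then \eqref{eq:val} is clear. Otherwise $y^\ell$ and $1-y^\ell$ lie in $\Lambda_{n-1}$. So $|v(y)|\leq\kappa$, and hence $v(1-y)\geq-\kappa$. If $v(1-y)>1$, then \eqref{eq:distribution} would give $v(1-y^\ell)>\ell$, which is false. Thus \eqref{eq:val} holds on $Y_n$. Now \eqref{eq:product} and \eqref{eq:product2} give $|v(\lambda)|\leq2+2\kappa\leq3$ on $\Lambda_n$.
\end{proof}

\section{Ramification and logarithmic derivatives}\label{sec:local}

In this section $L$ and $M$ are finite extensions of $k$ inside $\overline k$. We write $\pi_L$ for a uniformiser, $\ord_L$ for the valuation with $\ord_L(\pi_L)=1$, and $G_L=\Gal(\overline k/L)$. The background on ramification can be found in \cite[Chapters III and IV]{Se}.

\subsection{Breaks and the different}
Let $G^u\subset G_k$ be the ramification subgroups in the upper numbering. Put
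\[
u_L=\inf\{u>0: G^u\subset G_L\},\qquad n_L(u)=[G^u:G^u\cap G_L].
\]
Clearly $u_{LM}=\max(u_L,u_M)$. In terms of the different $\DD_{L/k}$, define
\[
\Delta_L=v(\pi_L\DD_{L/k})-1 .
\]
We use the classical formula
\begin{equation}\label{eq:different}
\Delta_L=\int_0^\infty\Big(1-\frac1{n_L(u)}\Big)\,du .
\end{equation}
To recall where it comes from, let $N/k$ be a finite Galois extension containing $L$, with group $\Gamma$, and let $H=\Gal(N/L)$. In the lower numbering, Hilbert's formula gives
\[
\ord_N\DD_{L/k}=\int_{-1}^\infty\big(|\Gamma_t|-|\Gamma_t\cap H|\big)\,dt .
\]
Substitute $du=|\Gamma_t|\,dt/|\Gamma_0|$ and divide by $|\Gamma_0|$. The interval $(-1,0]$ contributes $1-v(\pi_L)$, and \eqref{eq:different} follows. In particular $0\leq\Delta_L\leq u_L$, and $\Delta_L\leq\Delta_M$ if $L\subset M$.

\subsection{The logarithmic derivative}
Sending $X$ to $\pi_L$ identifies $\OO_L/\ell$ with $\mathbf f[X]/(X^e)$, where $\mathbf f$ is the residue field and $e=\ord_L(\ell)$. The operator $D_L=X\,d/dX$ is a derivation of this ring. It preserves every ideal and takes values in the maximal ideal. Define a homomorphism
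\[
\partial_L\colon L^\times\longrightarrow\OO_L/\ell,\qquad
\partial_L(\pi_L^nz)=n+\frac{D_Lz}{z}\quad\text{for } z\in\OO_L^\times .
\]
It kills $\ell$-th powers, and in particular $-1$. For nonzero $x\in\OO_L$ we have $D_Lx=x\,\partial_Lx$.

Let $w_L(x)\in[0,\ell-1]$ be the valuation $v$ of $\partial_Lx$, where the zero element has valuation $\ell-1$. Thus $w_L(x)=0$ if $\ord_L(x)$ is prime to $\ell$. Since $D_L$ preserves ideals,
\begin{equation}\label{eq:near1}
w_L(z)\geq\min\{v(1-z),\,\ell-1\}\qquad\text{for all } z\in L^\times .
\end{equation}

\begin{lem}\label{lem:change}
For $L\subset M$ and $x\in L^\times$ we have
\[
w_M(x)=\min\{w_L(x)+\Delta_M-\Delta_L,\ \ell-1\}.
\]
In particular, $w_L$ does not depend on $\pi_L$, and it is invariant under the automorphisms of $L/k$.
\end{lem}

\begin{proof}
By the chain rule, $D_M=(\partial_M\pi_L)D_L$ on $\OO_L/\ell$, and hence $\partial_Mx=\partial_Lx\cdot\partial_M\pi_L$. So it suffices to treat $x=\pi_L$, and to assume that $M/L$ is unramified or totally ramified. In the first case $\partial_M\pi_L$ is a unit and $\Delta_M=\Delta_L$.

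In the second case $\pi=\pi_M$ is a root of an Eisenstein polynomial $f=X^n+\pi_L\sum_{i<n}b_iX^i$. Thus $\pi^n=-\pi_LB$, where $B=\sum_ib_i\pi^i$ is a unit. Applying $\partial_M$ gives
\[
\Big(1+B^{-1}\sum_iD_L(b_i)\pi^i\Big)\,\partial_M\pi_L
=n-B^{-1}\sum_i i\,b_i\pi^i=\pi^{1-n}f'(\pi)
\]
in $\OO_M/\ell$. The bracket is a unit. Since $f'(\pi)$ generates $\DD_{M/L}$, the element $\pi^{1-n}f'(\pi)$ has valuation $\Delta_M-\Delta_L$.
\end{proof}

\subsection{The defect}
\begin{defn}
For $x\in\overline k^\times$ and $L=k(x)$, put
\[
u(x)=u_L\qquad\text{and}\qquad d(x)=w_L(x)+u_L-\Delta_L .
\]
We call $d(x)$ the \emph{defect} of $x$.
\end{defn}

Both $w_L(x)$ and $u_L-\Delta_L$ lie between $0$ and $d(x)$. For any $M\ni x$, lemma~\ref{lem:change} and the bound $\Delta_M\leq u_M$ give
\begin{align}
w_M(x)&\leq d(x)+u_M-u(x), \label{eq:P1}\\
u(x)-d(x)&=\Delta_M-w_M(x)\qquad\text{if } w_M(x)<\ell-1 . \label{eq:P2}
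\end{align}

\begin{lem}\label{lem:root}
Suppose that $d(x)<\ell-1$ and $y^\ell=x$. Then
\[
d(y)=1\qquad\text{and}\qquad u(y)=u(x)-d(x)+\ell>u(x).
\]
\end{lem}

\begin{proof}
Put $L=k(x)$, $L'=k(y)$ and $w=w_L(x)$, so that $w<\ell-1$. By the usual normal form in local Kummer theory, we can write $x=z^\ell x_0$ with $z\in L^\times$, where one of the following holds:
\begin{enumerate}[(a)]
\item $\ord_L(x_0)$ is prime to $\ell$;
\item $x_0=1+b$, where $0<v(b)<\ell$ and $\ord_L(b)$ is prime to $\ell$;
\item $v(x_0-1)\geq\ell$.
\end{enumerate}
Since $w_L(x_0)=w$, case (c) is excluded by \eqref{eq:near1}. Let $y_0=y/z$. In case (a) we have $w=0$, and we put $c=y_0$. In case (b) we have $\partial_Lx_0=b\,\partial_Lb/x_0$, so $w=v(b)$. We then put $c=y_0-1$, which has valuation $w/\ell$.

In both cases $L'/L$ is totally ramified of degree $\ell$, and $\ord_{L'}(c)$ is prime to $\ell$. Hence $w_{L'}(y_0)=w/\ell$, and every nontrivial $\sigma\in\Gal(L'/L)$ satisfies
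\[
v(\sigma\pi_{L'}/\pi_{L'}-1)=v(\sigma c/c-1)=1-w/\ell .
\]
The different $\DD_{L'/L}$ is generated by $\prod_{\sigma\neq1}(\sigma\pi_{L'}-\pi_{L'})$, so
\begin{equation}\label{eq:jump}
\Delta_{L'}-\Delta_L=(\ell-1)(1-w/\ell).
\end{equation}
This exceeds $w/\ell$, because $w<\ell-1$. By lemma~\ref{lem:change} we get $w_{L'}(z)>w/\ell$, and therefore $w_{L'}(y)=w/\ell$.

Since $x$ is an $\ell$-th power in $L'$, we have $w_{L'}(x)=\ell-1$. Then \eqref{eq:P1} shows that $u_{L'}>u_L$. So for $0<u<u_{L'}$, the group $G^u$ contains an element which fixes $L$ but not $L'$, and $n_{L'}(u)=\ell\,n_L(u)$. By \eqref{eq:different},
\[
u_{L'}-\Delta_L=\int_0^{u_{L'}}\frac{du}{n_L(u)}=\ell\int_0^{u_{L'}}\frac{du}{n_{L'}(u)}=\ell\,(u_{L'}-\Delta_{L'}).
\]
Together with \eqref{eq:jump}, this gives $u_{L'}-\Delta_{L'}=1-w/\ell$ and $u_{L'}=\Delta_L-w+\ell$. These are the two claims.
\end{proof}

\begin{ex}\label{ex:cyclotomic}
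We have $u(\zeta)=0$ and $d(\zeta)=w_k(\zeta)=1$. By lemma~\ref{lem:root} and induction, a primitive $\ell^n$-th root of unity $\xi$ has $d(\xi)=1$ and $u(\xi)=(n-1)(\ell-1)$.
\end{ex}

\section{Every root of a cross-ratio increases the ramification}\label{sec:main}

We need two elementary lemmas. The second is a case of rectification in the sense of \cite{BLR}.

\begin{lem}\label{lem:fourier}
Let $f(m)=\sum_{s\in\Sigma}c_s\zeta^{ms}$, where $\Sigma\subset\ZZ/\ell$ and $c_s\in\overline k$. If $v(f(m))\geq b$ for all integers $m$, then $v(c_s)\geq b-|\Sigma|+1$ for all $s$.
\end{lem}

\begin{proof}
Let $\tau$ be the shift $f(m)\mapsto f(m+1)$. Applying $\prod_{s'\neq s}(\tau-\zeta^{s'})$ to $f$ and putting $m=0$ gives $c_s\prod_{s'\neq s}(\zeta^s-\zeta^{s'})$.
\end{proof}

\begin{lem}\label{lem:rectify}
Let $a_1,\ldots,a_4\in\ZZ/\ell$ be not all equal. After multiplication by a common nonzero factor, they have integer representatives with $|a_i-a_j|<\ell/2$ for all $i,j$.
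\end{lem}

\begin{proof}
The lattice spanned by $\ell\ZZ^3$ and $(a_1-a_4,a_2-a_4,a_3-a_4)$ has covolume $\ell^2$. The points $z\in\RR^3$ for which $\{0,z_1,z_2,z_3\}$ has diameter less than $\ell/2$ form a symmetric convex set of volume $4(\ell/2)^3>8\ell^2$. By Minkowski's theorem this set contains a nonzero lattice point, which cannot lie in $\ell\ZZ^3$.
\end{proof}

The logarithmic derivative of a cross-ratio is a linear combination of those of its ratios. If this combination is very small, then so are its Galois conjugates. We show that this is possible only if all the terms are small.

\begin{lem}\label{lem:cancel}
Let $\lambda=[x_1,x_2,x_3,x_4]$ be a presentation whose ratios lie in $M$. Suppose that:
\begin{enumerate}[(a)]
\item there is an automorphism $\sigma$ of $M/k$ with $\sigma x_i=\zeta^{a_i}x_i$ for all $x_i\notin\{0,\infty\}$, where the $a_i\in\ZZ/\ell$ are not all equal;
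\item $w_M(\zeta)\geq\ell-2$;
\item $v(1+y)\leq1$ for every ratio $y$.
\end{enumerate}
If $w_M(\lambda)\geq18$, then $w_M(y)\geq2$ for every ratio $y$.
\end{lem}

\begin{proof}
The bounds \eqref{eq:val} hold for the ratios and their conjugates, and we use them throughout. Write $\partial=\partial_M$. For $x_i\notin\{0,\infty\}$, choose $\eta_i\in\OO_M$ lifting $\partial x_i$, and put $Q_{ij}=\eta_j-\eta_i$. We must show that $v(Q_{ij})\geq2$ for all $i,j$.

Regard the $\eta_i$ as constants, and the cross-ratio as a rational function of the $r$ variables $x_i\notin\{0,\infty\}$. Let $\Phi$ be its logarithmic derivative along the vector field $\dot x_i=\eta_ix_i$. Thus $\Phi$ is obtained from \eqref{eq:product} or \eqref{eq:product2} by adding, with signs, one term $\frac{y}{y-1}(\eta_i-\eta_j)$ for each factor $1-y$ with $y=x_i/x_j$. We claim that
\begin{equation}\label{eq:Phi}
v\big(\Phi(\zeta^{ma}x)\big)\geq18\qquad\text{for all } m\in\ZZ,
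\end{equation}
where $\zeta^{ma}x$ denotes the tuple $(\zeta^{ma_i}x_i)_i$.

To see this, let $y'=\zeta^{m(a_i-a_j)}x_i/x_j$. If $v(y')\geq0$, then $(1-y')\,\partial(1-y')=-y'\partial y'$ in $\OO_M/\ell$. So any lifts to $\OO_M$ satisfy
\[
v\Big(\partial(1-y')-\frac{y'}{y'-1}\,\partial y'\Big)\geq\ell-2 .
\]
The same holds if $v(y')<0$, as one sees by writing $1-y'=-y'(1-1/y')$. By (b), replacing $\partial y'$ with $\eta_i-\eta_j$ adds an error of valuation at least $\ell-3$. Hence $\Phi(\zeta^{ma}x)$ agrees with a lift of $\partial(\sigma^m\lambda)$ up to valuation $\ell-3\geq18$. Since $w_M(\sigma^m\lambda)=w_M(\lambda)\geq18$, we obtain \eqref{eq:Phi}.

\medskip
\emph{The case $r=2$.} Here $\Phi$ is $\pm Q_{ij}$ or $\pm Q_{ij}/(1-y)$ for a ratio $y$. So $v(Q_{ij})\geq18-\kappa$.

\medskip
\emph{The case $r=3$.} A direct calculation gives
\[
\Psi:=Q_{12}+\frac{x_3}{x_1}Q_{23}+\frac{x_3}{x_2}Q_{31}
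=-\Big(1-\frac{x_3}{x_1}\Big)\Big(1-\frac{x_3}{x_2}\Big)\Phi .
\]
The expression $\Psi/x_3$ is cyclically symmetric, so renumbering cyclically only multiplies $\Psi$ by a ratio. We may thus assume that $a_3\neq a_1,a_2$, and that $v(\Psi(\zeta^{ma}x))\geq18-3\kappa\geq17$ for all $m$. Lemma~\ref{lem:fourier} gives $v(Q_{12})\geq15$. Then
\[
\Psi=\Big(1-\frac{x_3}{x_2}\Big)Q_{12}+\frac{x_3}{x_1}\Big(1-\frac{x_1}{x_2}\Big)Q_{23}
\]
shows that $v(Q_{23})\geq13$.

\medskip
\emph{The case $r=4$.} Put
\[
P_{ij}=\frac{x_j}{x_i}-\frac{x_i}{x_j},\qquad
V_{hij}=P_{hi}+P_{ij}+P_{jh}=\frac{(x_h-x_i)(x_h-x_j)(x_i-x_j)}{x_hx_ix_j}.
\]
Let $\Psi$ be the determinant with rows $(x_i^{-1},x_i,1,\eta_i)$:
\begin{equation}\label{eq:Psi}
\Psi=P_{12}Q_{34}-P_{13}Q_{24}+P_{14}Q_{23}+P_{23}Q_{14}-P_{24}Q_{13}+P_{34}Q_{12}.
\end{equation}
Both $\Phi$ and $\Psi$ are linear in $\eta$, and vanish for $\eta_i=x_i^{-1}$, for $\eta_i=1$ and for $\eta_i=x_i$. For $\Phi$, this expresses the M\"obius invariance of the cross-ratio. Comparing the coefficients of $\eta_1$ gives
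\[
\Psi=-\Big(1-\frac{x_3}{x_1}\Big)\Big(1-\frac{x_2}{x_3}\Big)\Big(1-\frac{x_4}{x_2}\Big)\Big(1-\frac{x_1}{x_4}\Big)\Phi .
\]
So $v(\Psi(\zeta^{ma}x))\geq18-4\kappa$ for all $m$. This statement is unaffected by permuting the indices or by rescaling $a$. By lemma~\ref{lem:rectify}, we may assume that the $a_i$ are integers with
\[
a_1\geq a_2\geq a_3\geq a_4,\qquad 0<a_1-a_4<\ell/2 .
\]
Substituting $t^{a_i}x_i$ for $x_i$ turns $\Psi$ into a Laurent polynomial $\Psi(t)$, whose exponents are distinct modulo $\ell$. Define the valuation of a Laurent polynomial to be the least valuation of its coefficients. By Gauss's lemma it is additive on products. If the differences $a_i-a_j$ with $i\neq j$ take $\nu$ distinct values, then lemma~\ref{lem:fourier} gives
\begin{equation}\label{eq:gauss}
v(\Psi(t))\geq19-\nu-4\kappa .
\end{equation}
After changing the sign of $a$ and reversing the indices if necessary, there are three subcases.

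\smallskip
(i) \emph{$a_1>a_2$ and $a_3>a_4$.} Here $\nu\leq12$, so $v(\Psi(t))\geq7-4\kappa$. The coefficient of $t^{a_1-a_4}$ is $-(x_1/x_4)Q_{23}$, whence $v(Q_{23})\geq7-5\kappa$. Put $\alpha=\eta_1-\eta_2$ and $\beta=\eta_4-\eta_2$. Replacing $\eta_3$ by $\eta_2$ changes $\Psi(t)$ by a Laurent polynomial of valuation at least $7-6\kappa$, and turns $\Psi$ into
\[
\beta V_{123}-\alpha V_{234}=\Big(\frac{x_2}{x_3}-1\Big)\Theta,
\]
where
\[
\Theta=\beta\Big(\frac{x_1}{x_2}+\frac{x_3}{x_1}\Big)-\alpha\Big(\frac{x_4}{x_2}+\frac{x_3}{x_4}\Big)+(\alpha-\beta)\Big(1+\frac{x_3}{x_2}\Big).
\]
Hence $v(\Theta(t))\geq6-6\kappa$. The monomials $x_1/x_2$ and $x_3/x_4$ have positive exponents in $t$, while $x_3/x_1$ and $x_4/x_2$ have negative exponents. So the constant term of $\Theta(t)$ is $\alpha-\beta$ or $(\alpha-\beta)(1+x_3/x_2)$. By (c), $v(\alpha-\beta)\geq5-6\kappa$.

It remains to show that $v(\beta)\geq2$. The coefficient of $t^{a_1-a_2}$ in $\Theta(t)$ is
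\[
\frac{x_1}{x_2}\,\beta\qquad\text{or}\qquad\frac{x_1}{x_2}(\beta-z\alpha),\quad\text{where } z=\frac{x_2x_3}{x_1x_4}.
\]
In the first case we are done. In the second, $(1-z)\beta=(\beta-z\alpha)+z(\alpha-\beta)$ has valuation at least $5-8\kappa\geq4$. This settles the matter if $v(1-z)\leq2$. Otherwise $w_M(z)\geq2$ by \eqref{eq:near1}. Since $Q_{23}-(\alpha-\beta)-2\beta$ lifts $\partial z$, we again get $v(\beta)\geq2$.

\smallskip
(ii) \emph{$a_1>a_2$ and $a_3=a_4$.} Here $\nu\leq7$, so $v(\Psi(t))\geq12-4\kappa$. Put $c_2=Q_{34}$, $c_3=-Q_{24}$ and $c_4=Q_{23}$, so that $c_2+c_3+c_4=0$. Let $J=\{j:a_j=a_4\}$ and $y_j=x_j/x_4$. The coefficients of $t^{\pm(a_1-a_4)}$ show that both sums
\[
\Sigma_\pm=\sum_{j\in J}c_j\,y_j^{\pm1}
\]
have valuation at least $12-5\kappa$. If $J=\{3,4\}$, then
\[
\Sigma_+-\Sigma_-=c_3(y_3-1)(1+1/y_3)\qquad\text{and}\qquad c_4=\Sigma_+-c_3y_3 .
\]
If $J=\{2,3,4\}$, then
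\[
\Sigma_++y_2\Sigma_-=c_3(y_3-1)(1-y_2/y_3),
\]
and likewise with the indices $2$ and $3$ exchanged. Using (c) in the first case, we find in both cases that all $v(c_j)\geq10-6\kappa\geq9$. Replacing $\eta_3$ and $\eta_4$ by $\eta_2$ turns $\Psi$ into $Q_{12}V_{234}$, which therefore has valuation at least $8$. Up to sign, $V_{234}$ is a product of three factors $1-y$ with $y$ a ratio. Hence $v(Q_{12})\geq5$.

\smallskip
(iii) \emph{$a_1=a_2>a_3=a_4$.} Here $\nu=3$, so $v(\Psi(t))\geq16-4\kappa$. Put
\[
p=\frac{x_1}{x_2},\quad q=\frac{x_3}{x_4},\quad\alpha=\eta_1-\eta_2,\quad\beta=\eta_3-\eta_4,\quad\gamma=\eta_2-\eta_4 .
\]
By \eqref{eq:Psi}, the three coefficients of $\Psi(t)$ are $(x_2/x_3)C_+$, $C_0$ and $(x_4/x_1)C_-$, where
\begin{align*}
C_+&=(1-q)\alpha+q(1-p)\beta+(1-p)(1-q)\gamma,\\
C_0&=(q-1/q)\alpha+(p-1/p)\beta,\\
C_-&=p(1-q)\alpha+(1-p)\beta-(1-p)(1-q)\gamma .
\end{align*}
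Each of these has valuation at least $16-5\kappa$. With $A=(1-pq)(\alpha+\beta)$ and $A'=(p-q)(\alpha-\beta)$, one checks that
\[
A+A'=C_++C_-,\qquad(p+q)A+(1+pq)A'=-2pq\,C_0 .
\]
Eliminating $A$ shows that $(1-p)(1-q)A'$ has valuation at least $15$. So $v(A')\geq13$ and $v(A)\geq13$.

Let $(z,\theta)$ be either $(pq,\alpha+\beta)$ or $(p/q,\alpha-\beta)$. Then $\theta$ lifts $\partial z$, and $v((1-z)\theta)\geq12$. It follows that $v(\theta)\geq6$: this is immediate if $v(1-z)\leq6$, and follows from \eqref{eq:near1} otherwise. Thus $v(\alpha),v(\beta)\geq6$. Finally, the bound on $C_+$ gives $v(\gamma)\geq3$.
\end{proof}

We can now carry out the induction.

\begin{thm}\label{thm:main}
Let $\lambda\in\Lambda$, and let $M$ be generated over $k$ by the ratios of a presentation of $\lambda$. Then $d(\lambda)<19$. Every $\ell$-th root $y$ of $\lambda$ satisfies $d(y)=1$ and
\[
u(y)\geq\max\{\ell-2,\ u_M+\ell-19\}>u(\lambda).
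\]
\end{thm}

\begin{proof}
Note that $u(\lambda)\leq u_M$. By lemma~\ref{lem:root}, it suffices to prove that
\begin{equation}\label{eq:goal}
d(\lambda)<19\qquad\text{and}\qquad u(\lambda)-d(\lambda)\geq\max\{-2,\ u_M-19\}.
\end{equation}
We use induction on the level $n$ of the presentation. If all ratios lie in $\mu_\ell$, as they do for $n=1$, then $M=k$ and $d(\lambda)=w_k(\lambda)\leq2$ by appendix~\ref{sec:appendix}. So \eqref{eq:goal} holds.

Suppose now that some ratio is not in $\mu_\ell$. By induction and example~\ref{ex:cyclotomic}, every ratio $y$ has $d(y)=1$. If $y\notin\mu_\ell$, then also $u(y)\geq\ell-2$ and $u(y)>u(y^\ell)$. Choose a ratio $y_0$ with $u(y_0)=u_M$. Then $u_M\geq\ell-2$. From $d(y_0)=1$ and \eqref{eq:P1} we obtain
\begin{equation}\label{eq:y0}
\Delta_M\geq\Delta_{k(y_0)}\geq u_M-1\qquad\text{and}\qquad w_M(y_0)\leq1 .
\end{equation}

We check the hypotheses of lemma~\ref{lem:cancel}. Every ratio $y$ satisfies $u(y^\ell)<u_M$. Choose $u<u_M$ larger than all the numbers $u(y^\ell)$, and choose $\sigma\in G^u$ with $\sigma y_0\neq y_0$. Since $\sigma$ fixes each $y^\ell$, it multiplies each ratio by an $\ell$-th root of unity. One of the $x_i$ is $1$, so this gives (a). By lemma~\ref{lem:change} and \eqref{eq:y0},
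\[
w_M(\zeta)=\min\{1+\Delta_M,\ \ell-1\}\geq\ell-2,
\]
which is (b). Finally, $w_{k(y)}(-y)\leq d(y)=1$ for every ratio $y$, so (c) follows from \eqref{eq:near1}.

Since $w_M(y_0)\leq1$, lemma~\ref{lem:cancel} shows that $w_M(\lambda)<18$. By \eqref{eq:P2} and \eqref{eq:y0},
\[
u(\lambda)-d(\lambda)=\Delta_M-w_M(\lambda)>u_M-19\geq-2 .
\]
As $u(\lambda)\leq u_M$, this proves \eqref{eq:goal}.
\end{proof}

\begin{cor}\label{cor:count}
For $s\geq0$ let $Y(s)=\{y\in Y:u(y)\leq s\}$. If $s<\ell-2$, then $Y(s)=\mu_\ell\setminus\{1\}$. In general,
\[
|Y(s)|<\ell^{(3^j-1)/2},\qquad\text{where}\quad j=\Big\lfloor\frac s{\ell-19}\Big\rfloor+1 .
\]
\end{cor}

\begin{proof}
The first claim is immediate from theorem~\ref{thm:main}. For the second, put $Y(s)=\emptyset$ for $s<0$. Let $N(s)=|Y(s)|+1$ and $s'=s-(\ell-19)$.

Let $y\in Y(s)$ with $y^\ell\neq1$. By theorem~\ref{thm:main}, $y^\ell$ is a cross-ratio of the point $1$ and three points of $Y(s')\cup\{0,\infty\}$. There are at most
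\[
6\binom{N(s')+1}{3}\leq N(s')^3-1
\]
such cross-ratios. Hence $N(s)\leq\ell\,N(s')^3$. After $j$ steps the argument is negative and $N=1$. So $\log_\ell N(s)\leq1+3+\cdots+3^{j-1}$.
\end{proof}

\section{Units}\label{sec:units}

We now return to number fields, where theorem~\ref{thm:main} supplies the automorphisms needed to apply the distribution relation.

\subsection{Norms of higher circular units}
Let $F\subset\Omega$ be a number field containing $\zeta$, and write $W=\Omega^\times\otimes\ZZ[1/\ell]$ additively. The kernel of $\Omega^\times\to W$ is $\mu_{\ell^\infty}$. By item~\ref{IV} of \S\ref{sec:circular}, the orbits of $\Gal(\Omega/F)$ on $W$ have $\ell$-power order. Averaging over them defines a linear projector $\pr_F\colon W\to W$. It fixes the image of $F^\times$, and $\pr_F\circ\,\sigma=\pr_F$ for all $\sigma\in\Gal(\Omega/F)$.

\begin{lem}\label{lem:norm}
The group $\pr_F(E)$ lies in the $\ZZ[1/\ell]$-span of the elements $\pr_F(1-y)$ with $y\in Y(u_F)$.
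\end{lem}

\begin{proof}
By item~\ref{I} it suffices to treat $\pr_F(1-y)$ for $y\in Y_n$, and we use induction on $n$. We may assume that $u(y)>u_F$. Then $y\notin\mu_\ell$, so $\lambda=y^\ell$ lies in $\Lambda_{n-1}$. By theorem~\ref{thm:main} we can choose $u$ with
\[
\max\{u_F,u(\lambda)\}<u<u(y).
\]
Some $\sigma\in G^u$ moves $y$, and it fixes $F$ and $\lambda$. Its powers therefore permute the numbers $\zeta^my$ transitively. By \eqref{eq:distribution},
\[
\ell\cdot\pr_F(1-y)=\pr_F(1-\lambda).
\]
Now $1-\lambda\in\Lambda_{n-1}$, so we conclude by item~\ref{I} and the induction hypothesis.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:2}]
The image of $E\cap F$ in $W$ is fixed by $\pr_F$. By lemma~\ref{lem:norm}, its rank is at most $|Y(u_F)|$. Apply corollary~\ref{cor:count}.
\end{proof}

\subsection{Kummer extensions of cyclotomic fields}
Let $K_n=\QQ(\mu_{\ell^n})$, and let $U_n$ be its group of $\ell$-units. This group has rank $r_n=\ell^{n-1}(\ell-1)/2$. Let $C_n\subset U_n$ be generated by the numbers $1-\xi$ with $1\neq\xi\in\mu_{\ell^n}$. Then $C_1=C$ and $C_n\subset E$. By the index formula for circular units \cite[Theorem~8.2]{Wa}, the index $[U_n:C_n]$ is the class number of the maximal real subfield of $K_n$.

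Since this index is finite, item~\ref{III} shows that every $x\in U_n$ has a power $x^m\in E$ with $m$ prime to $\ell$. The $\ell$-th roots of $x^m$ lie in $E$, so those of $x$ lie in $\Omega$. By Kummer theory,
\begin{equation}\label{eq:Fn}
F_n:=K_n\big(U_n^{1/\ell}\big)\subset\Omega\qquad\text{and}\qquad[F_n:K_n]=\ell^{\,r_n+1}.
\end{equation}

\begin{proof}[Proof of theorem~\ref{thm:3}]
If $u_F<\ell-2$, then $Y(u_F)=\mu_\ell\setminus\{1\}$ by corollary~\ref{cor:count}. By lemma~\ref{lem:norm}, the image in $W$ of any $x\in E\cap F$ lies in $C\otimes\ZZ[1/\ell]$. So $x^{\ell^m}\in C$ for large $m$. The converse is item~\ref{III}.

For $F=K_1$, this says that $(E\cap K_1)/C$ is the $\ell$-primary part of $U_1/C$. This proves (1).

For (2), let $U'\subset U_1$ be the group of units congruent to $1$ modulo $(1-\zeta)^3$. The quotient $U_1/U'$ embeds in
\[
k^\times/\big(1+(1-\zeta)^3\OO_k\big)\cong\ZZ\times(\ZZ/\ell)^\times\times(\ZZ/\ell)^2 .
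\]
Hence the image of $U'$ in $U_1/U_1^\ell$ has codimension at most $3$. By \eqref{eq:Fn}, we get $F\subset\Omega$ and $[F:K_1]\geq\ell^{(\ell-5)/2}$.

The group $1+(1-\zeta)^3\OO_k$ is generated by elements $x$ with $v(1-x)=3$. These have $d(x)=w_k(x)=3$, so $u(x^{1/\ell})=\ell-3$ by lemma~\ref{lem:root}. Thus $u_F\leq\ell-3$, and $E\cap F$ has the same rank as $C$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:1}]
We first bound $u_{F_n}$. Let $L=k(\mu_{\ell^n})$. By example~\ref{ex:cyclotomic}, $u_L=(n-1)(\ell-1)$ and $u_L-\Delta_L\leq1$. Every uniformiser $\pi$ of $L$ generates $L$ over $k$ and has $w_L(\pi)=0$. So $d(\pi)\leq1$, and lemma~\ref{lem:root} gives
\[
u(\pi^{1/\ell})\leq u_L+\ell\leq n\ell .
\]
The uniformisers generate the group $L^\times$, and therefore $u_{F_n}\leq n\ell$.

Since $\ell/(\ell-19)<3$, the integer $j$ in theorem~\ref{thm:2} is at most $3n$. As $r_n\geq14\cdot29^{n-1}>27^n/2$, we obtain
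\[
\rank(E\cap F_n)<\ell^{\,27^n/2}<\ell^{\,r_n}.
\]
On the other hand, \eqref{eq:Fn} and Dirichlet's theorem show that $\OO_{F_n}^\times$ has rank $r_n\ell^{\,r_n+1}-1$. So the rank of $\OO_{F_n}^\times/(E\cap\OO_{F_n}^\times)$ tends to infinity with $n$. These groups embed in $\OO_\Omega^\times/(E\cap\OO_\Omega^\times)$, which embeds in $U/E$.
\end{proof}

\begin{thebibliography}{AHM05}

\bibitem[AHM05]{AHM} W.~Aitken, F.~Hajir and C.~Maire, \emph{Finitely ramified iterated extensions}, Int. Math. Res. Not. (2005), no.~14, 855--880.

\bibitem[AI88]{AI} G.~Anderson and Y.~Ihara, \emph{Pro-$l$ branched coverings of $\mathbf P^1$ and higher circular $l$-units}, Ann. of Math. \textbf{128} (1988), 271--293.

\bibitem[BLR98]{BLR} Y.~Bilu, V.~Lev and I.~Ruzsa, \emph{Rectification principles in additive number theory}, Discrete Comput. Geom. \textbf{19} (1998), 343--353.

\bibitem[Bro12]{Br} F.~Brown, \emph{Mixed Tate motives over $\ZZ$}, Ann. of Math. \textbf{175} (2012), 949--976.

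\bibitem[Fon82]{Fo} J.-M.~Fontaine, \emph{Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux}, Invent. Math. \textbf{65} (1982), 379--409.

\bibitem[Iha91]{Ih} Y.~Ihara, \emph{Braids, Galois groups, and some arithmetic functions}, Proceedings of the International Congress of Mathematicians (Kyoto, 1990), Math. Soc. Japan, 1991, 99--120.

\bibitem[Ser79]{Se} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Sha02]{Sh} R.~Sharifi, \emph{Relationships between conjectures on the structure of pro-$p$ Galois groups unramified outside $p$}, Proc. Sympos. Pure Math. \textbf{70}, Amer. Math. Soc., 2002, 275--284.

\bibitem[Sin23]{Si} M.~O.-S.~Sing, \emph{A dynamical analogue of Sen's theorem}, Int. Math. Res. Not. (2023).

\bibitem[Tat67]{Ta} J.~Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

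\bibitem[Was97]{Wa} L.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\appendix

\section{Explicit cross-ratios of roots of unity}\label{sec:appendix}

We show that $w_k(\lambda)\leq2$ whenever all the ratios of a presentation of $\lambda$ lie in $\mu_\ell$. As uniformiser of $k$, take the truncated logarithm
\[
\pi_k=\sum_{m=1}^{\ell-1}\frac{(-1)^{m-1}(\zeta-1)^m}{m}.
\]
In $\OO_k/\ell=\mathbb F_\ell[X]/(X^{\ell-1})$, the element $\zeta^i$ is then the truncated exponential of $iX$. Hence $\partial_k\zeta^i=iX$. For $i\not\equiv j\pmod\ell$, the factorisation $e^{iX}-e^{jX}=2e^{(i+j)X/2}\sinh\big((i-j)X/2\big)$ gives
\[
\partial_k(\zeta^i-\zeta^j)\equiv1+\frac{i+j}{2}\,X+\frac{(i-j)^2}{12}\,X^2\pmod{X^3}.
\]
Write $x_h=\zeta^{i_h}$ for the points $x_h\notin\{0,\infty\}$. The exponents $i_h$ are distinct modulo $\ell$, and the leading term of $\partial_k\lambda$ is as follows.
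\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
r&\lambda&\text{leading term of }\partial_k\lambda&w_k(\lambda)\\ \hline
2&(1-\zeta^i)^{\pm1}&\pm1&0\\
2&\zeta^i&iX&1\\
3&[x_1,x_2,x_3,\infty]&\tfrac12(i_1-i_2)X&1\\
4&[x_1,x_2,x_3,x_4]&-\tfrac16(i_1-i_2)(i_3-i_4)X^2&2
\end{array}
\]
By lemma~\ref{lem:root}, the $\ell$-th roots of these numbers have breaks $\ell$, $\ell-1$, $\ell-1$ and $\ell-2$ respectively. In particular, the bound $\ell-2$ in theorem~\ref{thm:main} is attained.

\end{document}
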